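# The coupling method for dependent extremes: exact asymptotics and a phase transition at p = 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobbia, Dombry and Varron computed the second order Wasserstein distance between the empirical measure of the $k$ largest of $n$ independent heavy-tailed observations, conditionally on the threshold, and that of a Pareto sample. We remove the independence and the conditioning. For mixing time series and every intermediate sequence $k$, we find the exact asymptotics of the distance. Clustering of extremes adds a term of order $k^{-1/2}$ for $p<2$, $\sqrt{\log k/k}$ for $p=2$, and $k^{-1/p}$ for $p>2$. We identify its constant in each regime, by an explicit spectral formula when $p=2$. For $p\ge2$ no second order condition is needed.

## 1. The problem and what was known

Let $F$ be a distribution function such that $U(z)=F^\leftarrow(1-1/z)$ is regularly varying with index $\gamma>0$. As in [BDV, Corollary 3.4], assume $\inf U>0$. Throughout, $1\le p<\infty$, $k=k(n)\to\infty$ and $k/n\to0$. For observations with marginal $F$, ordered as $X_{(1)}\ge\dots\ge X_{(n)}$, put
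$$\Pi_{n,k}=\frac1k\sum_{i\le k}\delta_{X_{(i)}/X_{(k+1)}}.$$
Let $\Pi_k^*$ be the empirical measure of $k$ independent Pareto variables of index $1/\gamma$. Let $W_p$ be the Wasserstein distance for the metric $|\log x-\log y|$. For random measures, $W_p^{(2)}(\Pi,\Pi')$ is the infimum of $(\mathbb E\,W_p(\Pi,\Pi')^p)^{1/p}$ over all couplings.

Write $f(z)=\log U(z)-\gamma\log z$. The usual second order condition is
$$\frac{f(tz)-f(t)}{A(t)}\longrightarrow\frac{z^\rho-1}{\rho}\qquad(t\to\infty),\tag{SO}$$
where $A\to0$ has eventually constant sign and $|A|$ is regularly varying with index $\rho\le0$. Put $\psi(v)=(v^{-\rho}-1)/\rho$, read as $\log(1/v)$ if $\rho=0$, and $c_p=\|\psi\|_{L^p(0,1)}$.

**The best previous result** that I know for this distance is the main theorem of Bobbia, Dombry and Varron [BDV, Theorem 3.3]. Suppose the observations are independent, and write the threshold as $X_{(k+1)}=U(T)$, with $T$ a standard Pareto order statistic. Conditionally on $T$, the distance from $\Pi_{n,k}$ to $\Pi_k^*$ equals
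$$A_p(T),\qquad A_p(t)^p=\int_0^1|f(t/v)-f(t)|^p\,dv.$$
It tends to zero in probability, and under (SO) it equals $c_p|A(n/k)|(1+o_P(1))$. For the unconditional distance they give only an upper bound. Their proof rests on an identity for i.i.d. samples [BDV, Theorem 2.3] that fails under dependence.

Later Hellinger and total variation comparisons [PR, BoS] concern one excess or independent observations. For time series, there are limit theorems for tail empirical processes [Dr, Ro] and for point processes of extremes [DH, BS, BT]. There are also Wasserstein bounds between an empirical measure and its marginal [DM]. These results do not evaluate the distance above.

## 2. Results

### Hypotheses

Let $X_t=U(1/V_t)$, where $(V_t)_{t\in\mathbb Z}$ is stationary with uniform marginals. For continuous $F$, simply take $V_t=1-F(X_t)$. Let $\alpha(g)$ be the strong mixing coefficient of $V$ at lag $g$, and put
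$$\chi(g)=\sup_{0<u<1}\big(\mathbb P(V_g\le u\mid V_0\le u)-u\big)_+.$$
Call $V$ *admissible* if the following two conditions hold.

**(H1)** Given $V_0\le u$, the finite-dimensional laws of $(V_0/V_t)_t$ converge as $u\downarrow0$ to those of a $[0,\infty)$-valued sequence $(\Theta_t)_t$.

**(H2)** For some even integer $q>\max(2,p)$,
$$\sum_{g\ge1}g^{q-2}\big(\chi(g)+\alpha(g)^{1/2}\big)<\infty.$$

Condition (H1) is joint regular variation of $(1/V_t)$. By [BS], it suffices to check it for $t\ge0$, and it implies that, given $V_0\le u$, the sequence $(u/V_t)_t$ converges to $(Z\Theta_t)_t$. Here $Z$ is standard Pareto and independent of $\Theta$. We say that *extremes cluster* if $\mathbb P(\Theta_t>0)>0$ for some $t\ne0$.

### The bias and the limit model

Let $\Pi^\circ_{n,k}$ be defined as $\Pi_{n,k}$, but from the exactly Pareto variables $V_t^{-\gamma}$. The cost of the quantile coupling is
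$$\beta=\big(\mathbb E\,W_p(\Pi_{n,k},\Pi_{n,k}^\circ)^p\big)^{1/p}.$$
For independent observations, $\beta^p=\mathbb E A_p(T)^p$.

Let $\mathcal E=\{\sup_{t<0}Z\Theta_t\le1\}$. Take a Poisson process $(\tau_j)$ on $(0,\infty)$ with rate $\mathbb P(\mathcal E)$. Independently, take i.i.d. sequences $\tilde\Theta^{(j)}$ with the law of $\Theta/\sup_t\Theta_t$ given $\mathcal E$. Let $\Gamma_1^\infty\le\Gamma_2^\infty\le\cdots$ be the finite points $\tau_j/\tilde\Theta^{(j)}_t$ of this Poisson cluster process, and put
$$\Pi_k^\Theta=\frac1k\sum_{i\le k}\delta_{(\Gamma^\infty_{k+1}/\Gamma_i^\infty)^\gamma}.$$
If extremes do not cluster, the points form a standard Poisson process, so $\Pi_k^\Theta$ has the law of $\Pi_k^*$.

### The constants

For random elements of a separable Banach space, $\mathcal W_p$ denotes the $p$-Wasserstein distance between their laws. Define
$$R(x)=\sum_{t\in\mathbb Z}\mathbb E\min(e^{-x/2},e^{x/2}\Theta_t),\qquad S(\omega)=\sum_{t\in\mathbb Z}\mathbb E\,\Theta_t^{1/2+\mathrm i\omega}.$$
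Lemma 1 shows that $R$ is a continuous covariance function and that $S$ is bounded and nonnegative. Let $Y$ be a measurable, centred, stationary Gaussian process with covariance $R$. Put
$$G(v)=v^{-1/2}Y(\log v)-Y(0),$$
which is a random element of $L^p(0,1)$ when $p<2$.

Primes will refer to a second admissible sequence $V'$. Define a rate $\varepsilon_k$ and a constant $\kappa_p$ by
$$
\begin{array}{lll}
p<2:&\varepsilon_k=k^{-1/2},&\kappa_p=\mathcal W_p(G,G');\\[2mm]
p=2:&\varepsilon_k=\sqrt{\dfrac{\log k}{k}},&\kappa_2^2=\displaystyle\frac1{2\pi}\int_{\mathbb R}\frac{(\sqrt{S(\omega)}-\sqrt{S'(\omega)})^2}{1/4+\omega^2}\,d\omega;\\[4mm]
p>2:&\varepsilon_k=k^{-1/p},&\kappa_p^p=\displaystyle\inf_{\text{couplings}}\mathbb E\sum_{i\ge1}\big|\log(\Gamma_i^\infty/\Gamma_i'^{\infty})\big|^p.
\end{array}
$$
The reference measure $\Pi_k^*$ of [BDV] corresponds to $V'$ i.i.d., for which $S'\equiv1$.

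> **Theorem.** Let $V,V'$ be admissible and let $D=W_p^{(2)}(\Pi_{n,k},\Pi_k^{\Theta'})$. Then $\beta\to0$, $\kappa_p<\infty$, and the following hold.
>
> **(a)** For every $p$, $\ |D-\gamma\kappa_p\varepsilon_k|\le\beta+o(\varepsilon_k)$.
>
> **(b)** For $p\ge2$, with no second order condition,
> $$D^p=\beta^p+(\gamma\kappa_p\varepsilon_k)^p+o(\beta^p+\varepsilon_k^p).$$
>
> **(c)** Assume (SO) and $q>2p|\rho|$. Then $\beta\sim c_p|A(n/k)|$ for every $p$. For $p<2$,
> $$D=k^{-1/2}\,\mathcal W_p\big(\gamma G+\sqrt k\,A(n/k)\psi,\ \gamma G'\big)+o(\beta+\varepsilon_k).$$
>
> **(d)** Under the assumptions of (c), let $\mathcal G_n$ be any σ-fields. The $W_p^{(2)}$ distance between the conditional laws of $\Pi_{n,k}$ and $\Pi^\circ_{n,k}$ given $\mathcal G_n$, divided by $|A(n/k)|$, converges to $c_p$ in $L^p$.

For independent data, (H2) holds for all $q$, and $\Pi^\circ_{n,k}$ is independent of $T$ with the law of $\Pi_k^*$. So (d) contains the asymptotic formula of [BDV], with $L^p$ convergence in place of convergence in probability. It also gives the unconditional formula. The main new content concerns dependent data.

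> **Corollary.** Let $V$ be admissible and let $D^*=W_p^{(2)}(\Pi_{n,k},\Pi_k^*)$.
>
> 1. We have $W_p^{(2)}(\Pi_{n,k},\Pi_k^\Theta)\le\beta+o(\varepsilon_k)$. This distance equals $\beta+o(\beta+\varepsilon_k)$ if $p\ge2$ or if the assumptions of (c) hold.
> 2. If extremes cluster, then $\kappa_p>0$ for the i.i.d. reference, and $D^*\asymp\beta+\varepsilon_k$ for every $p$.
> 3. If extremes cluster and the assumptions of (c) hold, then $D^*\sim c_p|A(n/k)|$ if and only if $\varepsilon_k=o(|A(n/k)|)$.

Part 1 extends the coupling method to time series. For $p<2$, any $W_p$-Lipschitz statistic, such as Hill's estimator, can be coupled with its version in the cluster model up to $O(\beta)+o(k^{-1/2})$. Parts 2 and 3 describe what is lost by keeping the i.i.d. model.

I do not treat $\gamma\le0$. For $p<2$ without (SO), I obtain the bounds above but no general asymptotic formula.

### Examples

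Both $\chi(g)$ and $\alpha(g)$ are at most the maximal correlation between past and future at lag $g$. So (H2) holds for every $q$ when this correlation decays geometrically, and in particular for $m$-dependent sequences. For moving maxima of $m$ continuous i.i.d. variables, $\Theta$ has $m$ entries equal to one and the others zero. Hence $S\equiv m$, and for $p=2$ and $m\ge2$, under (SO),
$$(D^*)^2\sim c_2^2A(n/k)^2+\gamma^2(\sqrt m-1)^2\,\frac{\log k}k.$$

Next let $X_t=M_tX_{t-1}+Q_t$ be stationary, with i.i.d. pairs $M_t\ge0$, $Q_t\ge c>0$, and $\mathbb EM_1^{1/\gamma}=1$. Assume geometric strong mixing and a continuous marginal with $1-F(x)\sim c'x^{-1/\gamma}$. The squared volatility of a Gaussian GARCH(1,1) model is an example [BDM]. Condition (H1) holds with $\Theta_t=(M_1\cdots M_t)^{1/\gamma}$ for $t\ge0$.

For small $a>0$ we have $\lambda=\mathbb EM_1^a<1$ and $\mathbb E[X_g^a\mid X_0]\le\lambda^gX_0^a+C$. Markov's inequality gives $\mathbb P(V_g\le u\mid V_0\le u)\le C(\lambda^g+u^{a\gamma})$. Use this for $u\le\alpha(g)^{1/2}$, and use the bound $u+\alpha(g)/u$ otherwise. Then $\chi$ decays geometrically, so (H2) holds for all $q$. By stationarity the terms $t$ and $-t$ of $S$ are conjugate, so
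$$S(\omega)=\frac{1-|m(\omega)|^2}{|1-m(\omega)|^2},\qquad m(\omega)=\mathbb EM_1^{(1/2+\mathrm i\omega)/\gamma}.$$

### Method and credit

The three rates come from $k^{-1}\sum_{i\le k}i^{-p/2}$, as for one-dimensional empirical measures [BL]. For $p<2$ the bulk of the exceedances dominates, and $G$ is the limit familiar from [Dr]. For $p>2$ the few largest observations dominate.

At $p=2$ all $\log k$ scales contribute equally, and weak convergence on finitely many scales gives no matching upper bound. We couple a growing number of scales simultaneously, using a central limit theorem whose error is polynomial in the dimension. The Gaussian problem that remains is solved by the square-root spectral formula of Gray, Neuhoff and Shields [GNS], which we derive in the form needed.

## 3. Counts and order statistics

Constants $C$ do not depend on $n$, $k$ or the levels considered. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. Let $\Gamma_1\le\dots\le\Gamma_n$ be the ordered values of $nV_1,\dots,nV_n$. For $0<s\le n$, put
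$$N(s)=\#\{i:\Gamma_i\le s\},\qquad \xi(s)=\frac{N(s)-s}{\sqrt s},\qquad L_i=\log\frac i{\Gamma_i}.$$
Let $\eta(0)=1$ and $\eta(\pm g)=\chi(g)+\alpha(g)^{1/2}$. Since $q\ge4$ and $\alpha$ is nonincreasing, $\sum g^2\eta(g)<\infty$ and $\alpha(g)=O(g^{-6})$.

**Lemma 1.** For finite $J\subset\mathbb Z$ and even $j\le q$,
$$\mathbb E\Big|\sum_{t\in J}(1_{V_t\le u}-u)\Big|^j\le C\big(|J|u+(|J|u)^{j/2}\big).\tag{1}$$
There is a function $w$ with $w(0+)=0$ such that
$$\|\xi(s)\|_2\le C,\qquad\|\xi(s)-\xi(s')\|_2\le w(\delta)\quad\text{if }|\log(s/s')|\le\delta\le1.\tag{2}$$
Moreover,
$$|\operatorname{Cov}(\xi(s),\xi(se^x))|\le Ce^{-|x|/6},\qquad \operatorname{Cov}(\xi(s),\xi(se^x))\to R(x),\tag{3}$$
where the limit holds for fixed $x$ as $n\to\infty$ and $s/n\to0$. Finally, $R$ is a continuous covariance function, $S$ is bounded and continuous, and $\widehat R(\omega)=S(\omega)/(1/4+\omega^2)\ge0$.

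*Proof.* Let $2\le j\le q$, let $t_1\le\dots\le t_j$ have largest consecutive gap $g$, and let $u_1,\dots,u_j\le u$. We claim that the joint cumulant satisfies
$$|\operatorname{cum}(1_{V_{t_1}\le u_1},\dots,1_{V_{t_j}\le u_j})|\le Cu\,\eta(g).\tag{4}$$
This is clear for $g=0$. For $g\ge1$, expand the cumulant as a sum over partitions of products of probabilities. The one-block term is at most $u\chi(g)+u^2$, and every other product is at most $u^2$. On the other hand, making the two sides of the gap independent changes each probability by at most $\alpha(g)$ and makes the cumulant zero. So the cumulant is at most $C\min(\alpha(g),u\chi(g)+u^2)\le Cu\eta(g)$.

For given $t_1$ and $g$ there are $O((g+1)^{j-2})$ such tuples. By (H2), the cumulants of orders $2,\dots,q$ of the sum in (1) are $O(|J|u)$. The moment–cumulant formula gives (1).

For $s<s'\le se^\delta$, (4) gives
$$\operatorname{Var}(N(s')-N(s))\le s'\sum_t\min(\delta,C\eta(t)).$$
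The series tends to zero with $\delta$, which proves (2).

For $x\ge0$ and $u=s/n$, the covariance in (3) equals
$$e^{-x/2}\sum_t(1-|t|/n)_+\,u^{-1}\operatorname{Cov}(1_{V_0\le u},1_{V_t\le ue^x}).$$
The summand is at most $\min(1,Ce^x\eta(t))$ in absolute value. Splitting the sum at $|t|=e^{x/3}$ gives the bound in (3). By (H1), the summand tends to $\mathbb P(Z\Theta_t\ge e^{-x})=\mathbb E\min(1,e^x\Theta_t)$. Dominated convergence gives the limit. Negative $x$ are treated in the same way, the bound following by symmetry.

As a limit of covariances, $R$ is even and positive semidefinite. Its series converges locally uniformly, so it is continuous. Write
$$R(x)=\sum_t\mathbb E\big[\Theta_t^{1/2}e^{-|x+\log\Theta_t|/2}\big].$$
Integrating and using (3) gives $\sum_t\mathbb E\Theta_t^{1/2}<\infty$. Termwise Fourier transformation gives the formula for $\widehat R$. ∎

**Lemma 2.** Uniformly in $1\le i\le n$,
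$$\|L_i\|_r\le C_r\,i^{-1/2}\quad(r<q),\qquad\mathbb E(\Gamma_i/i)^a\le C_a\quad(-1<a<q/2).\tag{5}$$
As $i\to\infty$, uniformly in $n\ge2i$,
$$\|\sqrt i\,L_i-\xi(i)\|_2\to0.\tag{6}$$

*Proof.* Use $\{\Gamma_i\le s\}=\{N(s)\ge i\}$, Markov's inequality, and (1) with $j=q$. For $y>0$ this gives
$$\mathbb P(L_i<-y)\le\frac{Ci^{-q/2}}{\sinh(y/2)^q},\qquad 
\mathbb P(L_i\ge y)\le Ci^{-q/2}\begin{cases}y^{-q},&y\le1,\\e^{-y},&y>1.\end{cases}$$
In particular $\mathbb P(\sqrt i|L_i|>y)\le Cy^{-q}$. Integrating these tail bounds proves (5).

For (6) we use Ghosh's argument [Gh]. Fix $y\in\mathbb R$ and let $s=ie^{-y/\sqrt i}$. Then
$$\{\sqrt iL_i\ge y\}=\{\xi(s)\ge(i-s)/\sqrt s\}.$$
Here $(i-s)/\sqrt s\to y$, and $\|\xi(s)-\xi(i)\|_2\to0$ by (2). So for each $\epsilon>0$, both events
$$\{\sqrt iL_i\ge y,\ \xi(i)\le y-\epsilon\},\qquad\{\sqrt iL_i<y,\ \xi(i)\ge y+\epsilon\}$$
have probability tending to zero. Tightness and a finite grid of values of $y$ give convergence in probability. The third moments are bounded, so (6) follows. ∎

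**Lemma 3.** Put $L_i^\infty=\log(i/\Gamma_i^\infty)$. For fixed $M$, $(L_i)_{i\le M}\to(L_i^\infty)_{i\le M}$ in $\mathcal W_p$ as $n\to\infty$. Also $\|L_i^\infty\|_p\le Ci^{-1/2}$.

*Proof.* Apply [BT, Theorem 3.1] to $1/V_t$. It says that, under (H1), $\sum_{t\le n}\delta_{nV_t}$ converges in law to $\sum_i\delta_{\Gamma_i^\infty}$, vaguely on $[0,\infty)$, provided two conditions hold for some $r\to\infty$ with $r=o(n)$. The first is that, for each $s>0$,
$$\lim_{m\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\min_{m\le|t|\le r}nV_t<s\ \Big|\ nV_0<s\Big)=0.$$
The second is that, for each continuous compactly supported $h\ge0$ on $[0,1]\times[0,\infty)$,
$$\mathbb Ee^{-\sum_{t\le n}h(t/n,\,nV_t)}-\prod_{b\le n/r}\mathbb Ee^{-\sum_{t\le r}h(br/n,\,nV_t)}\to0.$$

Take $r=\lceil n^{3/4}\rceil$ and $l=\lceil n^{1/2}\rceil$. The probability in the first condition is at most $2\sum_{g\ge m}\chi(g)+2rs/n$. In the second condition, freezing the time argument on blocks of length $r$ costs $o(1)$, by uniform continuity and because the expected number of nonzero terms is bounded. Deleting the incomplete block and the last $l$ indices of each block costs $O(n^{-1/4})$. Factorising then costs $O(n^{1/4}\alpha(l))$.

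So both conditions hold, and the first $M$ ordered points converge in law. Now use (5) with an exponent in $(p,q)$. ∎

## 4. Gaussian coupling on many scales

For $d\times d$ covariance matrices and the Euclidean norm,
$$\mathcal W_2\big(\mathcal N(0,\Sigma_1),\mathcal N(0,\Sigma_2)\big)^2\le\|\Sigma_1^{1/2}-\Sigma_2^{1/2}\|_{HS}^2\le\sqrt d\,\|\Sigma_1-\Sigma_2\|_{HS}.\tag{7}$$
The first inequality uses a common standard Gaussian vector. It is an equality when the matrices commute, as one sees in a common eigenbasis. The second follows from the Powers–Størmer inequality [PS], which bounds the middle term by the trace norm of $\Sigma_1-\Sigma_2$.

**Lemma 4.** Let $1\le s\le s_1,\dots,s_d\le n$. Put $\boldsymbol\xi=(\xi(s_j))_{j\le d}$ and $\Sigma=\operatorname{Cov}\boldsymbol\xi$. Then, with $C$ independent of $d$,
$$\mathcal W_2(\boldsymbol\xi,\mathcal N(0,\Sigma))\le Cd^2s^{-1/72}.$$

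*Proof.* With $r,l$ as above, take $\lfloor n/(r+l)\rfloor\le n^{1/4}$ blocks of $r$ consecutive times, separated by gaps of length $l$. Let $\zeta_b\in\mathbb R^d$ be the contribution of block $b$ to $\boldsymbol\xi$. Only $O(n^{3/4})$ times are omitted. By (1), each coordinate of $\boldsymbol\xi-\sum_b\zeta_b$ has $L^2$ norm $O(n^{-1/8})$. Also by (1),
$$\mathbb E\zeta_{bj}^2\le Cn^{-1/4},\qquad\mathbb E\zeta_{bj}^4\le Cn^{-1/4}s^{-1/4},\qquad\text{hence}\qquad\mathbb E|\zeta_{bj}|^3\le Cn^{-1/4}s^{-1/8}.$$
Let $\tilde\zeta_b$ be independent centred Gaussian vectors, independent of $V$, with $\operatorname{Cov}\tilde\zeta_b=\operatorname{Cov}\zeta_b$. They satisfy the same third moment bound.

We use Lindeberg's replacement. Let $\varphi$ have all partial derivatives of orders one to three bounded by $K$. Put $H_b=\sum_{a<b}\zeta_a+\sum_{a>b}\tilde\zeta_a$. By Taylor's formula, $\mathbb E\varphi(H_b+\zeta_b)-\mathbb E\varphi(H_b+\tilde\zeta_b)$ equals
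$$\sum_j\operatorname{Cov}(\partial_j\varphi(H_b),\zeta_{bj})+\frac12\sum_{j,j'}\operatorname{Cov}(\partial_{jj'}\varphi(H_b),\zeta_{bj}\zeta_{bj'})+O(Kd^3n^{-1/4}s^{-1/8}).$$
Integrate out the Gaussian vectors. The covariance inequality $|\operatorname{Cov}(P,Q)|\le C\alpha(l)^{1/2}\|P\|_\infty\|Q\|_2$, valid for variables separated by lag $l$ [Da], then bounds each covariance by $CKn^{-3/2}$. Summing over $b$ gives
$$\Big|\mathbb E\varphi\Big(\sum_b\zeta_b\Big)-\mathbb E\varphi\Big(\sum_b\tilde\zeta_b\Big)\Big|\le CKd^3s^{-1/8}.$$

Convolving a 1-Lipschitz function with $\mathcal N(0,\sigma^2I)$, $\sigma\le1$, changes it by at most $\sigma\sqrt d$ and gives $K\le C\sigma^{-2}$. With $\sigma=s^{-1/24}$, Kantorovich duality yields
$$\mathcal W_1\Big(\boldsymbol\xi,\sum_b\tilde\zeta_b\Big)\le Cd^3s^{-1/24}.$$
Let $\Delta$ be the distance between the two vectors in an optimal $\mathcal W_1$ coupling. Then $\|\Delta\|_4\le C\sqrt d$ by (1), so
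$$\|\Delta\|_2\le\|\Delta\|_1^{1/3}\|\Delta\|_4^{2/3}\le Cd^{4/3}s^{-1/72}.$$

It remains to correct the covariance. Distinct blocks contribute at most $2n\sum_{g\ge l}\alpha(g)=O(n^{-3/2})$ to each entry of $\operatorname{Cov}\sum_b\zeta_b$. So the entries of $\Sigma-\operatorname{Cov}\sum_b\tilde\zeta_b$ are $O(n^{-1/8})$. Apply (7). ∎

From now on, primed quantities are built from $V'_1,\dots,V'_{n'}$ for some $n'\ge n$. For fixed $\delta\in(0,1)$, put
$$s_j=e^{j\delta},\qquad J=\{j\in\mathbb Z:\ k^\delta\le s_j,\ s_{j+1}\le k\},\qquad d=|J|\sim\frac{1-\delta}{\delta}\log k.\tag{8}$$

**Lemma 5.** As $n\to\infty$,
$$d^{-1}\,\mathcal W_2\big((\xi(s_j))_{j\in J},(\xi'(s_j))_{j\in J}\big)^2$$
converges to a limit $K_\delta$, and $K_\delta\to\kappa_2^2$ as $\delta\to0$.

*Proof.* By Lemma 4 with $s=k^\delta$, we may replace the two vectors by Gaussian vectors with the same covariances $\Sigma,\Sigma'$, at cost $o(1)$.

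Define the circulant matrix $\Sigma^c_{jj'}=\sum_{m\in\mathbb Z}R((j-j'+md)\delta)$. By (3) and dominated convergence, the squared Hilbert–Schmidt distance from $\Sigma$ to the matrix $(R((j-j')\delta))_{j,j'}$ is $o(d)$. By exponential decay of $R$, the squared distance from that matrix to $\Sigma^c$ is $O(1)$.

The eigenvalues of $\Sigma^c$ are $h(2\pi j/d)$, $0\le j<d$, where
$$h(\theta)=\sum_mR(m\delta)e^{-\mathrm im\theta}=\frac1\delta\sum_m\widehat R\Big(\frac{\theta+2\pi m}\delta\Big)\ge0.$$
Poisson summation applies because $R$ and $\widehat R$ are continuous and decay at least quadratically. By (7), replacing $\Sigma,\Sigma'$ by their circulant versions costs $o(\sqrt d)$. Circulant matrices commute. The equality case of (7) and Riemann sums therefore give the limit
$$K_\delta=\frac1{2\pi}\int_{-\pi}^{\pi}(\sqrt h-\sqrt{h'})^2\,d\theta=\frac1{2\pi}\int_{|\omega|\le\pi/\delta}\Big(\sqrt{\delta h(\delta\omega)}-\sqrt{\delta h'(\delta\omega)}\Big)^2d\omega.$$
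The $L^1$ distance between $\delta h(\delta\omega)1_{|\omega|\le\pi/\delta}$ and $\widehat R$ is $2\int_{|\omega|>\pi/\delta}\widehat R$, which tends to zero with $\delta$. So the square roots converge in $L^2$, and $K_\delta\to\kappa_2^2$. ∎

## 5. The bias

Put
$$B_i=f(n/\Gamma_i)-f(n/\Gamma_{k+1}),\qquad 1\le i\le k.$$
Monotone matching is optimal on the line, so $\beta^p=k^{-1}\sum_i\mathbb E|B_i|^p$. We identify a vector $(y_i)_{i\le k}$ with the step function $y(v)=y_{\lceil kv\rceil}$ on $(0,1]$.

**Lemma 6.**

1. We have $\beta\to0$. For fixed $i$, $\|B_i\|_p=o(1+k^{1/p}\beta)$.
2. If integers $a,b$ satisfy $a\to\infty$, $b/a\to c>1$ and $b/n\to0$, then
$$\operatorname{Var}\sum_{a<i\le b}f(n/\Gamma_i)=o(a).$$
3. Under (SO) and $q>2p|\rho|$, $B/A(n/k)\to\psi$ in $L^p(\Omega\times(0,1))$.

*Proof of 1.* The function $f$ is bounded on bounded subsets of $(1,\infty)$. By the uniform convergence theorem [BGT], $f(zx)-f(z)\to0$ as $z\to\infty$, locally uniformly in $x>0$. Hence
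$$|f(z)-f(z')|\le C(1+|\log(z/z')|)\qquad(z,z'>1).\tag{9}$$
By (5), $B(v)\to0$ in probability for each $v$. By (5) and (9), $B$ is bounded in $L^r(\Omega\times(0,1))$ for $p<r<q$. So $\beta\to0$.

The same argument gives $\|B_i-B_j\|_p\to0$ for fixed $i,j$. For fixed $K$, some $j\le K$ has $\|B_j\|_p\le(k/K)^{1/p}\beta$. Therefore $\|B_i\|_p\le(k/K)^{1/p}\beta+o(1)$, and $K$ is arbitrary.

*Proof of 2.* Let $\nu_n$ be the signed Stieltjes measure of $x\mapsto f(n/(ax))$ on $(0,n/a)$. Since $U$ is monotone, $\nu_n=\gamma\,dx/x-\mu_n$ with $\mu_n\ge0$. By (9), $|\nu_n|([x,ex])\le C$ for all $x$. Regular variation gives, for fixed $0<x<x'$,
$$\nu_n((x,x'])\to0,\qquad\limsup|\nu_n|((x,x'])\le2\gamma\log(x'/x).\tag{10}$$

Let $\pi(y)=\min(\max(y,a),b)$, and put
$$H_n(x)=a^{-1/2}\big[\pi(N(ax))-\pi(ax)\big].$$
Almost surely no $\Gamma_i/a$ is an atom of $\nu_n$. Since $\#\{i\in(a,b]:\Gamma_i\le s\}=\pi(N(s))-a$, Fubini's theorem gives
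$$a^{-1/2}\Big(\sum_{a<i\le b}f(n/\Gamma_i)-\int_a^bf(n/y)\,dy\Big)=-\int H_n\,d\nu_n.$$
We show that the right side tends to zero in $L^2$.

Since $\pi$ is 1-Lipschitz, $|H_n(x)|\le\sqrt x\,|\xi(ax)|$, so $\|H_n(x)\|_2\le C\sqrt x$. For $ax\ge2b$, (1) with $j=4$ gives
$$\|H_n(x)\|_2\le a^{-1/2}\,b\,\mathbb P(N(ax)<b)^{1/2}\le C/x.$$
By Minkowski's inequality and the bounds on $|\nu_n|$, small neighbourhoods of $0$, $1$, $c$ and $\infty$ contribute arbitrarily little as $n\to\infty$.

Uniformly in $x$ outside these neighbourhoods, $N(ax)$ and $ax$ lie in the same linear piece of $\pi$ with probability tending to one. The fourth moments of $\xi(ax)$ are bounded there. Hence, uniformly in such $x$,
$$\big\|H_n(x)-\sqrt x\,\xi(ax)1_{1<x<c}\big\|_2\to0.$$
Finally, cut the remaining part of $(1,c)$ into short intervals and freeze $\sqrt x\,\xi(ax)$ on each. By (2) and the second part of (10), the error is arbitrarily small. The frozen integral tends to zero by the first part of (10).

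*Proof of 3.* Modify $A$ so that $|A|$ and $1/|A|$ are bounded on bounded sets. The convergence in (SO) is locally uniform [dHF, Appendix B.2]. So $\sup_{1\le x\le e}|f(zx)-f(z)|\le C|A(z)|$ for all $z>1$. For $\delta>0$, Potter's bound [BGT, Theorem 1.5.6] reads
$$|A(z)/A(z')|\le C(z/z')^\rho\max(z/z',z'/z)^\delta.$$
Telescoping gives $|f(zx)-f(z)|\le C|A(z)|x^\delta$ for $x\ge1$. With $i=\lceil kv\rceil$, it follows that
$$\Big|\frac{B(v)}{A(n/k)}\Big|\le C\Big(1+\frac{\Gamma_{k+1}}k\Big)^{|\rho|+2\delta}\Big(\frac i{\Gamma_i}\Big)^\delta v^{-\delta}.$$
Choose $r>p$ with $r|\rho|<q/2$. For small $\delta$, Hölder's inequality and (5) show that the right side is bounded in $L^r(\Omega\times(0,1))$.

For fixed $v$, $\Gamma_{k+1}/k\to1$ and $\Gamma_{k+1}/\Gamma_i\to1/v$ in probability. So $B(v)/A(n/k)\to\psi(v)$ in probability. Uniform integrability completes the proof. ∎

## 6. Proof of the Theorem

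### Reduction

For each $n$, Lemma 3 lets us choose $n'\ge n$ so large that the exactly Pareto measure $\Pi'^{\circ}_{n',k}$ is within $k^{-2}$ of $\Pi_k^{\Theta'}$. Put $\Lambda_i=L_i-L_{k+1}$. Then
$$\log\frac{X_{(i)}}{X_{(k+1)}}=\gamma\log\frac{k+1}i+\gamma\Lambda_i+B_i.$$
Sending an empirical measure to the step function of its ordered logarithms is an isometry into $L^p(0,1)$. The deterministic term above is the same for both samples. Therefore
$$D=\mathcal W_p(\gamma\Lambda+B,\gamma\Lambda')+o(\varepsilon_k)\qquad\text{in }L^p(0,1).\tag{11}$$

We use two standard facts. Any coupling of functions of two samples extends to a coupling of the samples. For deterministic $h$ and a random element $\Xi$ with finite $p$-th moment, Jensen's inequality gives
$$\mathcal W_p(\Xi+h,\Xi)=\|h\|.\tag{12}$$

Lemma 6 gives $\beta\to0$ and the equivalent for $\beta$ in (c).

For (d), apply (12) conditionally, with $h=A(n/k)\psi$. The conditional distance differs from $c_p|A(n/k)|$ by at most
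$$\mathbb E\big[\|B-A(n/k)\psi\|^p_{L^p(0,1)}\,\big|\,\mathcal G_n\big]^{1/p}.$$
This has $L^p$ norm $o(|A(n/k)|)$ by Lemma 6(3), which proves (d).

### The case $p<2$

Put $\Xi(v)=v^{-1/2}\xi(kv)-\xi(k)$. By (2), (5) and (6), $\|\sqrt k\Lambda(v)-\Xi(v)\|_2$ tends to zero for each $v$ and is at most $Cv^{-1/2}$. Since $p<2$, it follows that $\sqrt k\Lambda-\Xi\to0$ in $L^p(\Omega\times(0,1))$.

Let $v_\delta$ be $v$ rounded up to the grid $\{e^{-j\delta}:j\ge0\}$. Define
$$\Xi_\delta(v)=v^{-1/2}\xi(kv_\delta)1_{v>\delta}-\xi(k),\qquad G_\delta(v)=v^{-1/2}Y(\log v_\delta)1_{v>\delta}-Y(0).$$
The bounds (2) pass to $Y$ by (3). So both $\Xi-\Xi_\delta$ and $G-G_\delta$ have norm at most $C(w(\delta)+\delta^{1/p-1/2})$ in $L^p(\Omega\times(0,1))$.

For fixed $\delta$, $\Xi_\delta$ is a fixed linear image of a vector of fixed dimension. Lemma 4, (3) and (7) give $\mathcal W_p(\Xi_\delta,G_\delta)\to0$. Hence
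$$\mathcal W_p(\sqrt k\Lambda,G)\to0,\qquad\text{and likewise}\qquad\mathcal W_p(\sqrt k\Lambda',G')\to0.\tag{13}$$
Combining (11), (13) and Lemma 6(3) proves (c). When $B=0$, we obtain $D=(\gamma\kappa_p+o(1))\varepsilon_k$.

### The case $p>2$

Work in $\mathbb R^k$ with the unnormalised $\ell^p$ norm, and write $L=(L_i)_{i\le k}$. By (5), dropping the constant vectors $L_{k+1}$ and $L'_{k+1}$ costs $O(k^{1/p-1/2})$. So
$$k^{1/p}D=\mathcal W_p(\gamma L+B,\gamma L')+o(1).$$

Fix $M$. Set the coordinates $i>M$ of $L$ and $L'$ to zero, which costs at most $CM^{1/p-1/2}$ by (5). Set the coordinates $i\le M$ of $B$ to zero, which costs $o(1+k^{1/p}\beta)$ by Lemma 6(1). The two parts now have disjoint supports. The $p$-th power of the resulting distance is therefore exactly
$$\gamma^p\,\mathcal W_p\big((L_i)_{i\le M},(L'_i)_{i\le M}\big)^p+\sum_{M<i\le k}\mathbb E|B_i|^p.$$
The second term is $k\beta^p+o(1+k\beta^p)$. By Lemma 3, the first converges to the same expression for $L^\infty$ and $L'^\infty$. That lemma also shows that these sequences belong to $L^p(\Omega;\ell^p)$. Thus $\kappa_p=\mathcal W_p(L^\infty,L'^\infty)$ is finite, and the truncated distances converge to it. Letting $n\to\infty$ and then $M\to\infty$ proves (b) for $p>2$.

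### The case $p=2$

Work in Euclidean $\mathbb R^k$. By (11) and (5),
$$\sqrt kD=\mathcal W_2(\gamma L+B,\gamma L')+o(\sqrt{\log k}).\tag{14}$$

**Step 1: discretisation.** Fix $\delta$ and use the grid (8). For $j\in J$, let $I_j=\{i:s_j<i\le s_{j+1}\}$. Put $\tilde L_i=s_j^{-1/2}\xi(s_j)$ for $i\in I_j$, and $\tilde L_i=0$ outside these cells.

An index outside the cells satisfies $i\le ek^\delta$ or $i>k/e$. By (5), such indices contribute at most $C(1+\delta\log k)$ to $\mathbb E|L-\tilde L|^2$. Inside the cells, (2) and (6) give $\sqrt i\,\|L_i-\tilde L_i\|_2\le w(\delta)+C\delta+o(1)$. Hence
$$\mathbb E|L-\tilde L|^2\le C\big(\delta+w(\delta)^2+o(1)\big)\log k,\tag{15}$$
with $C$ independent of $\delta$. The same holds for $L'$.

**Step 2: the cross term is negligible under every coupling.** For any coupling of the samples,
$$\mathbb E|B+\gamma(\tilde L-\tilde L')|^2=k\beta^2+\gamma^2\mathbb E|\tilde L-\tilde L'|^2+2\gamma\,\mathbb E\langle B,\tilde L-\tilde L'\rangle.\tag{16}$$
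Let $\bar B_j$ and $\bar f_j$ be the averages of $B_i$ and $f(n/\Gamma_i)$ over $I_j$, and let $j^*=\max J$. Then
$$\bar B_j=\bar f_j-\bar f_{j^*}+\bar B_{j^*}.$$
Lemma 6(2) applies along any sequence of indices $j\in J$. So $\bar f_j$ has standard deviation $o(s_j^{-1/2})$, uniformly in $j$. Since $|I_{j^*}|\ge c_\delta k$, we also have $\|\bar B_{j^*}\|_2\le C_\delta\beta$. Thus $\bar B_j$ has standard deviation at most $o(s_j^{-1/2})+C_\delta\beta$.

The variables $\xi(s_j)-\xi'(s_j)$ are centred and bounded in $L^2$ under every coupling. Therefore, uniformly over couplings,
$$|\mathbb E\langle B,\tilde L-\tilde L'\rangle|\le C\sum_{j\in J}s_j^{1/2}\big(o(s_j^{-1/2})+C_\delta\beta\big)=o(\log k)+O(\sqrt k\beta).$$
This is $o(\log k+k\beta^2)$, because $2\sqrt k\beta\le(\log k+k\beta^2)/\sqrt{\log k}$.

**Step 3: the optimal coupling.** Uniformly in $j\in J$, $|I_j|/s_j\to e^\delta-1$. Hence
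$$|\tilde L-\tilde L'|^2=(e^\delta-1+o(1))\sum_{j\in J}(\xi(s_j)-\xi'(s_j))^2.$$
By (8), Lemma 5 and Step 2, the infimum of (16) over couplings is
$$k\beta^2+\gamma^2(1-\delta)\frac{e^\delta-1}{\delta}K_\delta\log k+o(\log k+k\beta^2).$$
Combine this with (14) and (15). Letting $n\to\infty$ and then $\delta\to0$ proves (b) for $p=2$.

### Part (a)

Apply the three cases to $U(z)=z^\gamma$, for which $B=0$. They give
$$W_p^{(2)}(\Pi^\circ_{n,k},\Pi_k^{\Theta'})=(\gamma\kappa_p+o(1))\varepsilon_k.$$
Since $W_p^{(2)}(\Pi_{n,k},\Pi^\circ_{n,k})\le\beta$, the triangle inequality proves (a). ∎

## 7. Proof of the Corollary

For part 1, take $V'$ with the law of $V$, so that $\kappa_p=0$. Apply (a), (b), (c) and (12).

For parts 2 and 3, take $V'$ i.i.d. Clustering means that
$$R(0)=1+\sum_{t\ne0}\mathbb E\min(1,\Theta_t)>1=R'(0).$$

**The case $p\ge2$.** Since $R\ne R'$, we have $S\ne S'$, so $\kappa_2>0$. Suppose $p>2$ and $\kappa_p=0$. Then $(\Gamma_i^\infty)$ is a standard Poisson process, and $N(1)$ converges in law to a Poisson variable of mean one. Its fourth moments are bounded, so $R(0)=\lim\operatorname{Var}N(1)=1$, a contradiction. Parts 2 and 3 now follow from (b) and (c).

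**The case $p<2$.** Let $\sigma(v)^2=\operatorname{Var}G(v)$. As $v\to0$, $v\sigma(v)^2\to R(0)$, so $\sigma(v)\ne\sigma'(v)$ for small $v$. Let $\mathsf N$ be standard normal. Bounding the cost at each $v$ by the optimal one-dimensional cost gives, for every $\lambda\in\mathbb R$,
$$\mathcal W_p(\gamma G+\lambda\psi,\gamma G')^p\ge\int_0^1\mathbb E\big|\lambda\psi(v)+\gamma(\sigma(v)-\sigma'(v))\mathsf N\big|^p\,dv>|\lambda|^pc_p^p.\tag{17}$$
The last step is Jensen's inequality. It is strict even for $p=1$, because $\mathsf N$ has full support. In particular $\kappa_p>0$.

By (5) and (11), $|D^*-\beta|\le C\varepsilon_k$. This gives the "if" direction of part 3. If $\varepsilon_k$ is not $o(|A(n/k)|)$, then $\sqrt kA(n/k)$ has a finite limit $\lambda$ along a subsequence. By (c) and (17), $\sqrt kD^*$ converges along it to a number larger than $c_p|\lambda|$. This gives the "only if" direction.

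For part 2 it remains to prove $D^*\ge ck^{-1/2}$ without (SO). Fix $v$ with $\sigma(v)\ne\sigma'(v)$. Let $\ell$ be the linear functional given by the average over a short interval at $v$ minus the average over a short interval at $1$. Since $G(1)=G'(1)=0$, mean-square continuity lets us choose the intervals so that $\operatorname{Var}\ell(G)\ne\operatorname{Var}\ell(G')$.

Round the endpoints to multiples of $1/k$. This gives uniformly bounded functionals $\ell_k$ on $L^p(0,1)$. The threshold term cancels in $\ell_k(B)$, so $\operatorname{Var}\ell_k(B)=o(1/k)$ by Lemma 6(2). By (5) and (13), the centred versions of $\sqrt k\,\ell_k(\gamma\Lambda+B)$ and $\sqrt k\,\ell_k(\gamma\Lambda')$ converge to different Gaussian laws. Centring at most doubles $\mathcal W_1$. So (11) gives $\liminf\sqrt kD^*>0$. ∎
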